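\documentclass[11pt]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\ftG}{\mathsf{G}}
\newcommand{\eF}{\widehat{\mathsf{F}}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\relto}{\nrightarrow}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\arity}{ar}

\title{A Cancellation Proof of the Representation Theorem for Lax Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

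\begin{document}
\maketitle

\begin{abstract}
  Lax extensions and predicate liftings are linked by a theorem of
  Goncharov, Hofmann, Nora, Schr\"oder and Wild: the Kantorovich
  construction recovers any quantale-valued lax extension of any set functor
  from its Moss liftings. We prove this directly from the axioms. Taken
  together, the Moss liftings of one arity impose just the law of lax
  composition with one factor unknown, and the theorem follows by cancelling
  a bijection. The same calculation gives the known bounds on arities. We
  also show that choosing the bijection is unavoidable, in the sense that
  the theorem is equivalent to the axiom of choice.
\end{abstract}

\section{Introduction}

A \emph{lax extension} lets a functor $\F\colon\SET\to\SET$ act on relations,
and a \emph{predicate lifting} lets it act on predicates. In coalgebra, the
first notion determines what a simulation is and the second what a modality
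means, so translations between the two are the basis for describing
simulation by modal formulae.

In one direction, a lax extension has \emph{Moss liftings}. They go back to
\citet{Lea08} and \citet{KL09} for the Barr extension, and to \citet{MV15}
for more general two-valued extensions. In the other direction, monotone
predicate liftings have a \emph{Kantorovich extension}. It was introduced by
\citet{WS22}, who proved that the round trip returns the original extension
when this is $[0,1]$-valued and finitarily separable. \citet{GHN21} removed
both restrictions by admitting infinite arities and treating predicates as
relations. Their main result is the following.

\begin{theorem}\label{thm:main}
  Let $\V$ be a quantale, $\F\colon\SET\to\SET$ a functor, and $\eF$ a lax
  extension of $\F$ to $\V$-relations. Then $\eF$ is the Kantorovich
  extension of $\F$ with respect to the class of all Moss liftings
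  of~$\eF$.
\end{theorem}

\noindent
The theorem has since been used to compare lax extensions with functor
liftings \citep{GHN23}, and the Kantorovich construction has been carried
over to connectors between different functors \citep{NRSW24,GNR26}. The
original proof is the simplest earlier one that we know of.

\subsection{Main contributions}

We give a proof of Theorem~\ref{thm:main} that consists of one unfolding of
the definitions and one chain of inequalities. The original proof studies
Moss liftings one at a time. It passes through a Yoneda-type normal form for
them, and then transports each element of $\F Y$ to a Moss lifting that
detects it. We instead eliminate the individual liftings at the outset. The
Kantorovich extension of a relation $r$ then appears as the greatest
solution $t$ of
\[
  \eF g\cdot t\le\eF(g\cdot r)\qquad\text{for all $g$ with a cardinal as codomain.}
\]
By lax composition, $\eF r$ is a solution. To see that it is the greatest,
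take a bijection for $g$ and multiply by $\eF(g^{-1})$.

The relational setting and the idea of testing along a map into a cardinal
are taken from \citet{GHN21}. What we add is that, after the elimination,
none of their theory of induced predicate liftings is needed;
Remark~\ref{rem:compare} gives a detailed comparison. The pattern that
remains is the classical one of Cayley's theorem and of the Yoneda lemma for
generalized metric spaces \citep{Law73}.

\subsection{Roadmap}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:moss}
eliminates the Moss liftings, and Section~\ref{sec:main} opens with the proof
of Theorem~\ref{thm:main}. Nothing after that proof is needed for it. The
rest of Section~\ref{sec:main} shows that each of its ingredients is
necessary, and Section~\ref{sec:small} uses the same cancellation to recover
the bounds on arities obtained by \citet{GHN21}.

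\section{Preliminaries}\label{sec:prelim}

All definitions agree with those of \citet{GHN21}.

\subsection{Quantale-enriched relations}

Fix a \df{quantale} $(\V,\otimes,k)$: a complete lattice with a commutative
monoid structure whose multiplication distributes over suprema. A
\df{$\V$-relation} $r\colon X\relto Y$ is a map $X\times Y\to\V$. Such
relations are ordered pointwise and composed by
\[
  (s\cdot r)(x,z)=\bigvee_{y\in Y}r(x,y)\otimes s(y,z).
\]
Composition is associative and preserves suprema in each argument. Hence any
$p\colon Y\relto Z$ and $q\colon X\relto Z$ have a \df{lift}
$p\multimap q\colon X\relto Y$, characterized by
\begin{equation}\label{eq:lift}
  t\le p\multimap q\iff p\cdot t\le q .
\end{equation}
The \df{converse} of $r$ is $r^\circ(y,x)=r(x,y)$. We read a function
$f\colon X\to Y$ as the $\V$-relation with value $k$ on its graph and $\bot$
elsewhere. This reading respects identities and composition, and
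$1_X\le f^\circ\cdot f$ and $f\cdot f^\circ\le 1_Y$. For an element
$z\colon 1\to Z$, the composite $z^\circ\cdot q\colon X\relto 1$ is the
column $q(-,z)$ of~$q$.

\subsection{Lax extensions}

A \df{lax extension} of $\F\colon\SET\to\SET$ assigns to each
$r\colon X\relto Y$ a $\V$-relation $\eF r\colon\F X\relto\F Y$, subject to
\begin{itemize}
  \item[(L1)] $\eF r\le\eF r'$ whenever $r\le r'$;
  \item[(L2)] $\eF s\cdot\eF r\le\eF(s\cdot r)$ whenever $s\cdot r$ is defined;
  \item[(L3)] $\F f\le\eF f$ and $(\F f)^\circ\le\eF(f^\circ)$ for every
    function $f$.
\end{itemize}

\subsection{Predicate liftings}

For a cardinal $\kappa$, a \df{$\kappa$-ary predicate lifting} is a natural
transformation $\mu\colon\SET(-,\V^\kappa)\to\SET(\F-,\V)$. After uncurrying,
$\mu$ sends each $g\colon Y\relto\kappa$ to some $\mu(g)\colon\F Y\relto 1$,
and naturality reads $\mu(g\cdot f)=\mu(g)\cdot\F f$ for functions
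$f\colon X\to Y$. It is \df{monotone} if $g\le g'$ implies
$\mu(g)\le\mu(g')$.

The \df{Kantorovich extension} with respect to a class $M$ of monotone
predicate liftings sends $r\colon X\relto Y$ to
\begin{equation}\label{eq:kant}
  \eF^M r=\bigwedge_{\mu\in M}\ \bigwedge_{g\colon Y\relto\arity(\mu)}
  \mu(g)\multimap\mu(g\cdot r),
\end{equation}
where $\arity(\mu)$ is the arity of $\mu$. The infimum exists even for a
proper class $M$, since all its terms lie in the complete lattice
$\V^{\F X\times\F Y}$. We say that $M$ \df{induces} $\eF$ if $\eF=\eF^M$.

\section{From Lax Extensions to Moss Liftings}\label{sec:moss}

From now on, $\eF$ is a lax extension of a functor $\F\colon\SET\to\SET$.

\begin{definition}
  The \df{Moss lifting} of $\eF$ given by a cardinal $\kappa$ and an element
  $\fk\in\F\kappa$ is
  \[
    \mu^\fk(g)=\fk^\circ\cdot\eF g\qquad(g\colon Y\relto\kappa).
  \]
\end{definition}

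\begin{remark}\label{rem:natural}
  The statement of Theorem~\ref{thm:main} presupposes that $\mu^\fk$ is a
  monotone predicate lifting. For completeness we include the standard check
  \citep[cf.][Section~III.1.4]{HST14}. Monotonicity follows from (L1). For a
  function $f\colon X\to Y$, the axioms together with $1_{\F X}\le(\F f)^\circ\cdot\F f$
  and $f\cdot f^\circ\le 1_Y$ give
  \[
    \eF g\cdot\F f
    \le\eF(g\cdot f)
    \le\eF(g\cdot f)\cdot(\F f)^\circ\cdot\F f
    \le\eF(g\cdot f\cdot f^\circ)\cdot\F f
    \le\eF g\cdot\F f .
  \]
  So $\eF(g\cdot f)=\eF g\cdot\F f$, and composing with $\fk^\circ$ yields
  naturality.
\end{remark}

As $\fk$ varies, $\mu^\fk(g)$ runs through the columns of the matrix
$\eF g$. We may therefore work with the matrix and forget the liftings.

\begin{lemma}\label{lem:unfold}
  Let $M$ consist of all Moss liftings of $\eF$ with arity in a given class
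  $C$ of cardinals. For $r\colon X\relto Y$ and $t\colon\F X\relto\F Y$, we
  have $t\le\eF^M r$ if and only if
  \begin{equation}\label{eq:test}
    \eF g\cdot t\le\eF(g\cdot r)
    \qquad\text{for all $\kappa\in C$ and $g\colon Y\relto\kappa$.}
    \tag{$*$}
  \end{equation}
\end{lemma}
\begin{proof}
  By \eqref{eq:lift} and \eqref{eq:kant}, $t\le\eF^M r$ means that
  $\fk^\circ\cdot\eF g\cdot t\le\fk^\circ\cdot\eF(g\cdot r)$ for all such
  $\kappa$ and $g$ and all $\fk\in\F\kappa$. This is \eqref{eq:test}, read
  column by column.
\end{proof}

\section{From Moss Liftings to Lax Extensions}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $r\colon X\relto Y$, and let $C$ be the class of all cardinals. By
  Lemma~\ref{lem:unfold}, we have to show that $\eF r$ is the greatest
  solution of \eqref{eq:test}. It is a solution by (L2). If $t$ is any
  solution, choose a bijection $b\colon Y\to\kappa$ onto a cardinal. Then
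  \[
    t=\F(b^{-1})\cdot\F b\cdot t
    \overset{\text{(L3)}}{\le}\eF(b^{-1})\cdot\eF b\cdot t
    \overset{(*)}{\le}\eF(b^{-1})\cdot\eF(b\cdot r)
    \overset{\text{(L2)}}{\le}\eF r.\qedhere
  \]
\end{proof}

\begin{remark}\label{rem:compare}
  The proof in \citet[Sections~3 and~4]{GHN21} runs as follows.
  \begin{enumerate}
    \item The inequality $\eF\le\eF^M$ is derived from (L2) and the normal
      form $\mu(g)=\mu(1_\kappa)\cdot\eF g$. The normal form comes from a
      four-way equivalence concerning the evaluation relation
      $\V^\kappa\relto\kappa$.
    \item For $\eF^M\le\eF$, an element $\mathfrak y\in\F Y$ is transported
      along an injection $i\colon Y\to\kappa$, and a three-part lemma
      computes and estimates the Moss lifting given by $\F i(\mathfrak y)$.
      That lemma uses order properties of lifts and the identity
      $\eF(i^\circ\cdot s)=(\F i)^\circ\cdot\eF s$, quoted from
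      \citet{HST14}. The estimates for the individual $\mathfrak y$ then
      have to be recombined.
  \end{enumerate}
  In the proof above, the first inequality is the axiom (L2) itself and the
  second is the displayed line. There is no evaluation relation, normal
  form, transport lemma or calculation with lifts. Nor are (L1) and the
  second half of (L3) used: they serve only in Remark~\ref{rem:natural}.
\end{remark}

The proof has three ingredients: lax composition, the inequality
$\F b\le\eF b$ for bijections, and the existence of $b$. If arbitrary sets
are admitted as arities, we can take $b=1_Y$. The third ingredient then
disappears, and each of the other two is \emph{equivalent} to one half of
the theorem.

\begin{proposition}\label{prop:exact}
  Let $L$ assign to each $r\colon X\relto Y$ a $\V$-relation
  $Lr\colon\F X\relto\F Y$, with no axioms assumed. Let $Kr$ be the greatest
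  $t$ such that $Lg\cdot t\le L(g\cdot r)$ for all sets $Z$ and all
  $g\colon Y\relto Z$.
  \begin{enumerate}
    \item $L\le K$ if and only if $L$ satisfies \textup{(L2)}.
    \item $K\le L$ if and only if $1_{\F Y}\le L1_Y$ for every set $Y$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  The relation $Kr$ exists by \eqref{eq:lift}, and the first claim is
  immediate from its definition. We always have $1_{\F Y}\le K1_Y$, which
  gives `only if' in the second claim. Conversely, if $1_{\F Y}\le L1_Y$,
  then $Kr\le L1_Y\cdot Kr\le Lr$.
\end{proof}

When arities are cardinals, that is, initial ordinals, the existence of $b$
is the well-ordering theorem. No proof can avoid this step. We have not seen
this observation elsewhere.

\begin{proposition}\label{prop:choice}
  Over \textup{ZF}, with initial ordinals as arities,
  Theorem~\ref{thm:main} \textup{(}read as a scheme\textup{)} is equivalent
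  to the axiom of choice. This holds already for the two-element quantale.
\end{proposition}
\begin{proof}
  We have proved the theorem using choice, which entered only through $b$.
  For the converse, let $A$ be a set and put $\F X=\{1,2\}\times X^A$. For
  an ordinary relation $r\colon X\relto Y$, let $\eF r$ relate $(i,x)$ to
  $(j,y)$ if there is a map $c$ from $A$ into a well-ordered set such that
  \[
    c(a_1)=c(a_2)\implies x(a_i)\mathrel{r}y(a_j)
    \qquad\text{for all }a_1,a_2\in A .
  \]
  This is a lax extension. Indeed, (L1) is clear, (L3) is witnessed by a
  constant map, and for (L2) we pair the two witnesses and order the product
  of their codomains lexicographically.

  Let $g\colon A\relto\kappa$ and $(j,z)\in\F\kappa$. Then $\eF g$ relates
  $(i,1_A)$ to $(j,z)$ if and only if $a\mathrel{g}z(a)$ for all $a\in A$:
  take $a_1=a_2$ for `only if', and $c=z$ for `if'. This condition does not
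  depend on $i$. Hence the relation $t$ that only relates $(1,1_A)$ to
  $(2,1_A)$ satisfies \eqref{eq:test} for $r=1_A$ and all cardinals. By
  Lemma~\ref{lem:unfold} and Theorem~\ref{thm:main}, $t\le\eF 1_A$. A
  witness $c$ for this is injective, so $A$ can be well-ordered.
\end{proof}

\section{Small Lax Extensions}\label{sec:small}

\citet[Section~5]{GHN21} also give conditions under which a \emph{set} of
Moss liftings suffices. They start from Theorem~\ref{thm:main} and discard
the liftings of large arity, using further lemmas on change of arity and on
dense maps. Cancellation gives these results directly, once the bijection is
replaced by the family of all maps from small cardinals into $Y$.

Let $\lambda$ be a regular cardinal. Write $\F_\lambda Y\subseteq\F Y$ for
the union of the images of the maps $\F f$, where $f\colon\kappa\to Y$ and
$\kappa<\lambda$. Equivalently, $\F_\lambda Y$ consists of the elements that
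come from subsets of $Y$ of size less than $\lambda$. A map
$i\colon A\to\F Y$ is \df{dense} if
$\eF 1_Y=\eF 1_Y\cdot i\cdot i^\circ\cdot\eF 1_Y$.

\begin{theorem}\label{thm:small}
  Suppose that for every set $Y$ some dense map $i\colon A\to\F Y$ takes its
  values in $\F_\lambda Y$. Then $\eF$ is induced by the set of its Moss
  liftings of arity less than~$\lambda$.
\end{theorem}
\begin{proof}
  Let $r\colon X\relto Y$, let $C$ be the set of cardinals below $\lambda$,
  and let $f$ range over all maps $\kappa\to Y$ with $\kappa\in C$. For any
  function $h$, the relation $h\cdot h^\circ$ is the identity restricted to
  the image of $h$. Thus $i\cdot i^\circ\le\bigvee_f\F f\cdot(\F f)^\circ$,
  and density, (L3) and (L2) give
  \[
    1_{\F Y}\le\eF 1_Y
    \le\bigvee_f\eF 1_Y\cdot\F f\cdot(\F f)^\circ\cdot\eF 1_Y
    \le\bigvee_f\eF f\cdot\eF(f^\circ).
  \]
  As before, $\eF r$ solves \eqref{eq:test} by (L2), and every solution $t$
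  satisfies
  \[
    t\le\bigvee_f\eF f\cdot\eF(f^\circ)\cdot t
    \overset{(*)}{\le}\bigvee_f\eF f\cdot\eF(f^\circ\cdot r)
    \overset{\text{(L2)}}{\le}\bigvee_f\eF(f\cdot f^\circ\cdot r)
    \overset{\text{(L1)}}{\le}\eF r .
  \]
  The claim follows by Lemma~\ref{lem:unfold}.
\end{proof}

\begin{corollary}[\citealp{GHN21}]
  The Moss liftings of arity less than $\lambda$ induce $\eF$ in each of the
  following cases.
  \begin{enumerate}
    \item Every inclusion $\F_\lambda Y\hookrightarrow\F Y$ is dense.
    \item There is a natural transformation $\ftG\to\F$ with dense
      components, where $\ftG$ is $\lambda$-accessible, that is, preserves
      $\lambda$-directed colimits.
    \item $\F$ is $\lambda$-accessible.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The first case is immediate. In the second, $\ftG Y=\ftG_\lambda Y$
  because $Y$ is the $\lambda$-directed union of its subsets of size less
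  than $\lambda$. By naturality, $\ftG Y\to\F Y$ then takes values in
  $\F_\lambda Y$. The third case is the second for the identity of $\F$,
  whose components are dense because $\eF 1_Y=\eF 1_Y\cdot\eF 1_Y$ by (L2)
  and (L3).
\end{proof}

\section{Conclusions}

The Moss liftings of a lax extension are the columns of its values. Once the
columns are put back together, the representation theorem follows by
cancelling a bijection, for every functor and every quantale, and its
bounded-arity versions follow by cancelling a family of maps. Little remains
that could be removed. With sets as arities, the two halves of the theorem
are equivalent to lax preservation of composition and of identities, and the
passage to cardinal arities requires exactly the axiom of choice.

\end{document}
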